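# A short proof of the degree threshold for Lipschitz functions on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler, Krishnan, Ray and Spinka proved that a uniform integer-valued Lipschitz function on the $d$-ary tree of height $n$, with zero boundary values, converges locally if and only if $d\le 7$. We give a short, self-contained proof. After taking $d$-th roots, the tree recursion is a sup-norm contraction on an explicit box that contains the orbit from its first step. The method also covers all symmetric unimodal summable boundary weights, and it shows that for every $d\ge 8$ the even and odd subsequences converge.

## 1. Introduction

Fix $d\ge2$. Let $\mathbb T^n$ be the rooted tree of height $n$ in which every non-leaf vertex has $d$ children, and let $\rho$ be its root. A function $f:\mathbb T^n\to\mathbb Z$ is *Lipschitz* if $|f(u)-f(v)|\le1$ for all adjacent $u,v$. Let $\mu_n$ be the uniform measure on Lipschitz functions that vanish on the leaves. We say that $\mu_n$ *converges locally* if, for every $r$, the law of $f|_{\mathbb T^r}$ converges to a probability measure.

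**Theorem 1** (Butler–Krishnan–Ray–Spinka [1, Theorem 1.1]). *The measures $\mu_n$ converge locally if and only if $2\le d\le7$.*

### Previous work

Peled, Samotij and Yehudayoff [2] proved that $f(\rho)$ has doubly exponential tails and raised the question of convergence. To our knowledge, the argument of [1] is the only known proof of Theorem 1. Butler [3] extends that method, by computer, to some larger Lipschitz constants. The more recent papers [4] and [5] treat different questions: localisation on general trees, and existence and multiplicity of Gibbs measures.

The proof in [1] uses the ratios of consecutive root probabilities as coordinates. It proves contraction on a small box around the fixed point, with a different box for each $d$ and two different norms. Most of the work goes into showing that the orbit reaches that box. This takes an auxiliary three-dimensional dynamical system, up to two rounds of numerical bootstrapping, and derivative estimates checked on partitions of $[0,1]$, with about thirty intervals for $d=7$.

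### What is new

We remove the problem of reaching the box. In the coordinates
$$s_i=\left(\frac{\mu_n(f(\rho)=i)}{\mu_n(f(\rho)=0)}\right)^{1/d},$$
the recursion contracts the ordinary sup norm, for every $d\le7$, on a box that already contains the point for $n=1$. The fixed point never has to be located. The contraction estimate takes two lines for $d=2$, and for $3\le d\le7$ it reduces to the sign of one discriminant.

Sections 2–5 contain the complete proof of Theorem 1. No result of [1]–[7] is used.

Section 6, which is not needed for Theorem 1, proves two further statements. Given $w:\mathbb Z\to[0,\infty)$, let $\mu_n^w$ give each Lipschitz function $f$ probability proportional to $\prod_{v\text{ leaf}}w(f(v))$.

**Theorem 2.** *Let $2\le d\le7$. If $w$ is nonzero, summable, symmetric, and nonincreasing on $\{0,1,2,\dots\}$, then $\mu_n^w$ converges locally to the same limit as $\mu_n$.*

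This contains the weighted version of Theorem 1 in [1, Theorem 2.6], which requires $w$ to be constant on an interval and to decay geometrically outside it.

**Theorem 3.** *For every $d\ge8$, both $\mu_{2n}$ and $\mu_{2n+1}$ converge locally.*

This was known for sufficiently large $d$ [1, Theorem 1.3]. It settles the zero-boundary case of [1, Conjecture 5.1].

### Ideas taken from elsewhere

The scheme of an invariant set, a derivative bound and Banach's theorem is that of [1]. Our argument for $d\ge8$ is a streamlined version of theirs. Henning and Külske [6] used normalised $d$-th roots in a contraction argument for gradient models at strong coupling. Changing variables to make a tree recursion contract is also standard in work on correlation decay; see for example [7].

## 2. The recursion and an invariant box

Let $Z_n(k)$ count the Lipschitz functions on $\mathbb T^n$ that vanish on the leaves and have $f(\rho)=k$. Then $Z_0=\mathbf 1_{\{0\}}$, $Z_n(-k)=Z_n(k)$, and
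$$Z_{n+1}(k)=\big(Z_n(k-1)+Z_n(k)+Z_n(k+1)\big)^d .$$
Put $s^{(n)}_i=(Z_n(i)/Z_n(0))^{1/d}$ for $i\ge1$. Then $s^{(n+1)}=Ts^{(n)}$, where
$$(Ts)_i=\frac{s_{i-1}^d+s_i^d+s_{i+1}^d}{D},\qquad D=1+2s_1^d,\qquad s_0=1. \tag{1}$$

Set $b=0.39$ if $d=2$ and $b=0.35$ if $d\ge3$, and define
$$B=\Big\{s:\ \tfrac23\le s_1\le1,\quad 0\le s_2\le b,\quad 0\le s_i\le \tfrac b4\ \text{ for } i\ge3\Big\}.$$
This is a closed convex subset of $\ell^\infty$, and it contains $s^{(1)}=(1,0,0,\dots)$. On $B$ we have $D\ge D_0:=1+2(2/3)^d$.

We use three elementary inequalities:
$$1+\tfrac{10}{9}\,b^d<3b, \tag{2}$$
$$\frac{y+a}{1+2y}\le\frac{1+a}{3}\qquad(0\le y\le1,\ 0\le a\le\tfrac12), \tag{3}$$
$$\frac{x^d}{D_0}\le\frac9{17}\,x^2\qquad(0\le x\le\tfrac12). \tag{4}$$
Inequality (2) reads $1.169<1.17$ for $d=2$, and follows from $1.048<1.05$ for $d\ge3$. Inequality (3) is equivalent to $(1-y)(1-2a)\ge0$. For (4), use $D_0=17/9$ if $d=2$, and $x^{d-2}\le\frac12$ if $d\ge3$.

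**Lemma 1.** *For every $d\ge2$, $T(B)\subseteq B$.*

*Proof.* Let $s\in B$ and $y=s_1^d$. Since $0\le s_2^d\le y\le1$,
$$(Ts)_1=\frac{1+y+s_2^d}{1+2y}\in[\tfrac23,1].$$
Apply (3) with $a=s_2^d+s_3^d\le\frac{17}{16}b^d$, and then (2), to get $(Ts)_2\le b$. For $i\ge3$, (4) gives
$$(Ts)_i\le\tfrac9{17}\big(b^2+2(b/4)^2\big)=\tfrac{81}{136}\,b^2\le\tfrac b4.\qquad\square$$

## 3. Contraction for $d\le7$

For $t\in[\frac23,1]$ define
$$K(t)=\frac{d\,t^{d-1}}{(1+2t^d)^2},\qquad L(t)=K(t)+\frac32\cdot\frac{d\,b^{d-1}}{1+2t^d}.$$

**Lemma 2.** *For every $d\ge2$, $s\in B$ and $i\ge1$,*
$$\sum_{j\ge1}\left|\frac{\partial (Ts)_i}{\partial s_j}\right|\le L(s_1).$$

*Proof.* Write $\varepsilon=db^{d-1}/D$. For $j\ge2$, the derivative is $ds_j^{d-1}/D$ if $|i-j|\le1$, and zero otherwise. It is therefore at most $\varepsilon$ for $j=2$, and at most $\varepsilon/4$ for $j\ge3$.

For $j=1$ the derivative is $c_iK(s_1)$, where
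$$c_1=-1-2s_2^d,\qquad c_2=1-2s_2^d-2s_3^d,\qquad c_i=-2(s_{i-1}^d+s_i^d+s_{i+1}^d)\quad(i\ge3).$$

If $i\ge2$, then $|c_i|\le1$, because $s_j^d\le b^2<\frac16$ for $j\ge2$. So the sum is at most $K(s_1)+\varepsilon+2\cdot\frac\varepsilon4=L(s_1)$.

If $i=1$, the sum is at most $K(s_1)+2b^dK(s_1)+\varepsilon$. The middle term equals $2b\varepsilon s_1^{d-1}/D$. This is at most $\varepsilon/2$, because $2b\le1$ and $2s_1^{d-1}\le3s_1^d\le D$. $\square$

**Lemma 3.** *If $2\le d\le7$, then $L<1$ on $[\frac23,1]$.*

*Proof.* Write $D=1+2t^d$. For $d=2$, we have $D^2\ge8t^2$ and $D\ge\frac{17}9$, so
$$L(t)\le\frac1{4t}+\frac{27}{17}\,b<0.375+0.62<1 .$$

Now let $3\le d\le7$. The function $dt^{d-1}(1-t)$ has maximum $e_d:=(1-1/d)^{d-1}$ on $[0,1]$. Hence
$$dt^{d-1}\le dt^d+e_d=\tfrac d2(D-1)+e_d,$$
and therefore
$$D^2\big(1-L(t)\big)\ \ge\ D^2-\tfrac d2\big(1+3b^{d-1}\big)D+\tfrac d2-e_d .$$
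This quadratic in $D$ is positive if its discriminant is negative, that is, if
$$d^2\big(1+3\cdot0.35^{\,d-1}\big)^2<8d-16\,(1-1/d)^{d-1}. \tag{5}$$
Substitution confirms (5):

| $d$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| left side is less than | 16.84 | 21 | 28 | 38 | 49.55 |
| right side is greater than | 16.88 | 25 | 33 | 41 | 49.65 |

This proves the lemma. $\square$

The threshold is visible in (5). Without the term $3\cdot0.35^{d-1}$, which comes from heights outside $\{-1,0,1\}$, it reads $d(8-d)>16e_d$.

Each $(Ts)_i$ is a smooth function of at most four coordinates, and $B$ is convex. By Lemma 2 and the mean value theorem,
$$\|Ts-T\tilde s\|_\infty\le\Big(\max_{[2/3,1]}L\Big)\,\|s-\tilde s\|_\infty\qquad(s,\tilde s\in B).$$
Lemmas 1 and 3 and Banach's fixed point theorem now give the following.

**Corollary 4.** *If $2\le d\le7$, all orbits of $T$ in $B$ converge in $\ell^\infty$ to the same point.*

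## 4. Oscillation for $d\ge8$

Let
$$B_+=\{s\in B:s_1\ge1-\tfrac4{5d}\},\qquad B_-=\{s\in B:s_1\le0.77\}.$$

**Lemma 5.** *Let $d\ge8$. Then $s_1^d>0.43$ on $B_+$ and $s_1^d<\frac18$ on $B_-$. Moreover, $T(B_+)\subseteq B_-$ and $T(B_-)\subseteq B_+$.*

*Proof.* Write $y=s_1^d$. On $B_+$, Bernoulli's inequality gives $s_1^{d/8}\ge0.9$, so $y\ge0.9^8>0.43$. Since $s_2^d<0.001$,
$$(Ts)_1\le\frac{1.001+y}{1+2y}\le\frac{1.431}{1.86}<0.77 .$$

On $B_-$, the inequalities $0.77^8<\frac18$ and $0.77<\frac45$ give
$$1/y>8(5/4)^{d-8}\ge8+2(d-8).$$
Thus $y<\frac18$ and $2+1/y\ge2d-6\ge5d/4$. Hence
$$(Ts)_1\ge\frac{1+y}{1+2y}=1-\frac1{2+1/y}\ge1-\frac4{5d}.\qquad\square$$

## 5. Proof of Theorem 1

Let $p_n=Z_n/Z_n(0)$, so that $p_n(k)=(s^{(n)}_{|k|})^d$. For $s\in B$ we have $s_i<0.1$ for $i\ge3$, so (1) gives
$$\sum_{i\ge3}(Ts)_i\le s_2^d+3\sum_{i\ge3}s_i^d\le1+0.3\sum_{i\ge3}s_i .$$
By Lemma 1 it follows that
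$$C:=\sup_{n\ge1}\ \sum_{i\ge1}s_i^{(n)}<\infty. \tag{6}$$

**Non-convergence for $d\ge8$.** By (6), $\mu_n(f(\rho)=0)\ge1/(1+2C)$. Local convergence would therefore force convergence of
$$\frac{\mu_n(f(\rho)=1)}{\mu_n(f(\rho)=0)}=\big(s^{(n)}_1\big)^d .$$
But $s^{(1)}\in B_+$, so by Lemma 5 this ratio is above $0.43$ for odd $n$ and below $\frac18$ for even $n$.

**Convergence for $d\le7$.** For $x,x'\in[0,1]$ we have $|x^d-x'^d|\le d(x+x')|x-x'|$. With (6), this gives
$$\|p_n-p_m\|_1\le4dC\,\|s^{(n)}-s^{(m)}\|_\infty .$$
By Corollary 4, $p_n$ converges in $\ell^1(\mathbb Z)$.

Fix $r$, and let $n\ge r$. Under $\mu_n$, the probability that $f|_{\mathbb T^r}$ equals a given Lipschitz function $\xi$ is proportional to
$$W_n(\xi)=\prod_{v\text{ leaf of }\mathbb T^r}p_{n-r}(\xi(v)).$$
A finite tensor power of an $\ell^1$-convergent sequence converges in $\ell^1$. Each assignment of values to the leaves of $\mathbb T^r$ has at most $3^{|\mathbb T^r|}$ Lipschitz extensions. Hence $W_n$ converges in $\ell^1$. Its total mass is at least $W_n(0)=1$, so the law of $f|_{\mathbb T^r}$ converges in total variation. $\blacksquare$

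## 6. The two extensions

### Proof of Theorem 2

Start the recursion from $Z_0=w$. Then (1) still holds, and $s^{(n)}$ is summable for $n\ge1$. It suffices to show that the orbit enters $B$, since Corollary 4 and the argument of Section 5 then apply unchanged.

Write $s=s^{(n)}$, $s'=Ts$ and $y_i=s_i^d$. We have
$$D(1-s_1')=y_1-y_2,\qquad D(s'_i-s'_{i+1})=y_{i-1}-y_{i+2}\quad(i\ge1).$$
By induction, $1\ge s_1\ge s_2\ge\cdots$ at all times. As in Lemma 1, $s_1\ge\frac23$ for $n\ge1$. Put
$$\beta=\limsup_n s_2^{(n)},\qquad\gamma=\limsup_n s_3^{(n)}\le\beta .$$
We need only show that $\beta<b$ and $\gamma<b/4$.

*Step 1: a rough bound.* For $n\ge1$ let $q=s_3/s_1$. Adding $y_1-y_2$ to the numerator and denominator of a fraction in $[0,1]$ does not decrease it. Thus
$$\frac{s_3'}{s_1'}\le\frac{y_2+2y_3}{2y_1+y_2}\le\frac{1+2q^2}3,\qquad
\frac{s_2'}{s_1'}\le\frac{y_1+y_2+y_3}{2y_1+y_2}\le\frac{2+q^2}3. \tag{7}$$

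Let $k$ be the first index with $s_k<1$. If $k\ge2$, then $s'_{k-1}=(2+y_k)/3<1$. So $s_1<1$ at some time, and then $q<1$ one step later by (1).

The map $x\mapsto(1+2x^2)/3$ is increasing on $[0,1]$, and its iterates tend to $\frac12$ from every point of $[0,1)$. Hence (7) gives $\limsup s_3/s_1\le\frac12$ and $\limsup s_2/s_1\le\frac34$. Using $D\ge3y_1$ in (1), we obtain
$$\beta\le\tfrac13\big(1+\tfrac9{16}+\tfrac14\big)=\tfrac{29}{48},\qquad
\gamma\le\tfrac13\big(\tfrac9{16}+\tfrac14+\tfrac14\big)=\tfrac{17}{48}.$$
In particular, $\beta^2+\gamma^2<\frac12$.

*Step 2: entering the box.* For large $n$ we may now apply (3) with $a=y_2+y_3$. Together with (1), this gives
$$3\beta\le1+\beta^d+\gamma^d,\qquad\gamma\le(\beta^d+2\gamma^d)/D_0. \tag{8}$$
The first inequality implies $3\beta\le1+2\beta^2$. Since $\beta<1$, we get $\beta\le\frac12$.

We may assume $\beta>0$. Put $\lambda=\gamma/\beta\in[0,1]$. By (4) and (8),
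$$\frac{\lambda}{1+2\lambda^2}\le\frac9{17}\,\beta. \tag{9}$$
The left side is at least $\frac3{11}$ on $[\frac13,1]$, and at least $\frac29$ on $[\frac14,1]$.

Since $\frac9{34}<\frac3{11}$, we get $\lambda<\frac13$. Then (8) gives $3\beta\le1+\frac{10}9\beta^d$. The convex function $1+\frac{10}9x^d-3x$ is negative at $x=1$ and, by (2), at $x=b$. Hence $\beta<b$. Finally $\frac9{17}b<\frac29$, so (9) gives $\lambda<\frac14$ and $\gamma<b/4$. $\blacksquare$

### Proof of Theorem 3

Let $d\ge8$. The sets $B_\pm$ are closed and convex, so Lemma 2 bounds the Lipschitz constant of $T$ on each of them.

On $B_+$ we have $t=s_1\ge1-\frac4{5d}\ge0.9$. Using $D\le3$ and $D^2\ge8t^d$,
$$L(t)\le\Big(1+\tfrac92\big(\tfrac{0.35}{0.9}\big)^7\Big)K(t)\le1.0061\cdot\frac d{8t}\le1.0061\cdot\frac{d^2}{8d-6.4}.$$

The function $K$ increases while $t^d\le\frac{d-1}{2d+2}$, and $0.77^d<\frac18$. So on $B_-$,
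$$L(t)\le K(0.77)+\tfrac32db^{d-1}\le\Big(1+\tfrac32\big(\tfrac54\big)^2\big(\tfrac{0.35}{0.77}\big)^7\Big)K(0.77)\le1.0094\,K(0.77).$$

By Lemma 5, $T^2$ therefore maps $B_+$ into itself with Lipschitz constant at most $1.016\,\Lambda_d$, where
$$\Lambda_d=\frac{d^3\,(0.77)^{d-1}}{8d-6.4}\cdot\frac1{(1+2\cdot0.77^d)^2}.$$
For $d=8,\dots,12$, the numbers $\Lambda_d$ are less than $0.918,\ 0.970,\ 0.984,\ 0.966,\ 0.922$ respectively. For $d\ge13$, the first factor is less than $0.98$: this holds at $d=13$, and the ratio of successive values is at most $0.77\,(14/13)^2<1$.

Since $1.016\cdot0.984<1$, the map $T^2$ is a contraction of $B_+$. Thus $s^{(2n+1)}$ converges in $\ell^\infty$, and so does $s^{(2n+2)}=Ts^{(2n+1)}$. The convergence argument of Section 5, applied along each parity, completes the proof. $\blacksquare$
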